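# Self-assembled tree tensor networks outperform every fixed tree in random-singlet chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldsborough and Römer gave numerical evidence that a tree tensor network assembled by the strong-disorder renormalization group is better suited to a disordered spin chain than a network of fixed shape. We prove this for the exact ground state of the random XX chain, at any nonzero disorder, and determine the size of the advantage. To approximate the whole ground state of $L$ spins, bond dimension $L^{O(1/\ln\ln L)}$ suffices on the self-assembled tree. The best tree that ignores the couplings needs $L^{\kappa+o(1)}$, with a universal exponent $\kappa\approx0.423$ that we obtain exactly. The exponent is $\ln2/\ln5\approx0.431$ for the balanced binary tree and approximately $0.577$ for matrix product states. For the critical random transverse-field Ising chain the exponents are halved. The proofs rest on a counting formula for all Rényi entropies, valid for all intervals of a sample at once.

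## I. INTRODUCTION

The geometry of a tensor network limits the entanglement it can carry. In a disordered system the entanglement differs from place to place and from sample to sample, so it is natural to let the sample choose the geometry.

The strong-disorder renormalization group (SDRG) [1,2] suggests how. It repeatedly removes the most strongly coupled pair of spins as a singlet. Goldsborough and Römer [3] observed that its numerical version [4] builds a tree tensor network (TTN). For the random Heisenberg chain they found that the largest entanglement entropy in a sample grows logarithmically with size. A matrix product state (MPS) can follow this growth only by increasing its bond dimension $\chi$, whereas their tree appeared to capture it through its shape. Adapted networks have since been developed further, also numerically [5,6].

The analytical picture comes from the SDRG. Refael and Moore [7] found the renewal law of the singlets that cross a cut, and Ref. [8] obtained their generating function. The same law arises in Sinai diffusion [9], where Cheliotis proved it for a Brownian landscape [10]. Using it, Devakul, Majumdar and Huse [11] predicted the largest entanglement in a sample and discussed the cost of an MPS. These results concern the renormalized model. The rigorous TTN bounds of Ref. [12] take the entropies of the true ground state as input. Rigorous links between low-lying eigenvectors and random-walk extrema appear in Ref. [13].

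Here we treat the microscopic open chain

$$H=\sum_{i=1}^{L-1}J_i\,(s_i^xs_{i+1}^x+s_i^ys_{i+1}^y),\qquad L\text{ even}.\tag{1}$$

The $J_i\in(0,1]$ are independent and identically distributed, not constant, and have a finite negative moment of some order. After rescaling, this includes all the box distributions of Ref. [3].

We prove that the self-assembled tree needs only a subpolynomial bond dimension, and we find the optimal exponent among all trees of fixed shape. To our knowledge both results are new. We also prove that the MPS exponent has the value predicted in Ref. [11]. The proofs use free fermions and do not cover the Heisenberg chain.

Section II defines the trees, Sec. III states the counting formula, and Sec. IV derives the bond dimensions. The appendices prove the statements of Sec. III.

## II. TREE TENSOR NETWORKS AND THE SDRG

### A. Bond dimension

As in Ref. [3], trees respect the order of the sites. The nodes of a tree $\mathcal T$ are intervals. The root is $[1,L]$, the leaves are single sites, and every node other than a leaf is the union of two adjacent children. A TTN of bond dimension $\chi$ is a state with Schmidt rank at most $\chi$ between each node and its complement. An MPS corresponds to the nodes $[1,c]$. We call a tree *fixed* if it is chosen independently of the couplings.

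Let $\chi_{\mathcal T}$ be the least $\chi$ for which a normalized TTN has squared overlap at least $1-\epsilon$ with the ground state. We allow any $\epsilon$ between an inverse power of $L$ and $1/2$. Let $S_\alpha(I)$ be the Rényi entropy of $I$, in natural units. For $0<\alpha<1$,

$$\tfrac12\max_{I\in\mathcal T}e^{S_\infty(I)}\le\chi_{\mathcal T}\le1+\left(\frac{2L}{\epsilon}\right)^{\alpha/(1-\alpha)}\max_{I\in\mathcal T}e^{S_\alpha(I)}.\tag{2}$$

The lower bound holds because the squared overlap is at most $\chi e^{-S_\infty(I)}$. For the upper bound, keeping $\chi$ Schmidt values discards a weight of at most $(e^{S_\alpha}/\chi)^{(1-\alpha)/\alpha}$. There is a TTN whose squared error is at most the sum of these weights over the nodes [12,14].

### B. The self-assembled tree

Define a walk by

$$V_1=0,\qquad V_{i+1}-V_i=(-1)^{i+1}\ln(1/J_i).\tag{3}$$

It has local minima at odd sites and local maxima at even sites. The *cut* $c$, with $1\le c<L$, lies between sites $c$ and $c+1$. We write $\partial I$ for the cuts that bound $I$.

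At each stage of the SDRG there are active sites $a_1<\dots<a_m$. Initially all sites are active. With $a_0=0$, the *blocks* are the intervals $(a_{j-1},a_j]$ and the possibly empty remainder $(a_m,L]$. One step is as follows.

1. Find the largest effective coupling $\tilde J_j$, which joins $a_j$ and $a_{j+1}$, and deactivate both sites.
2. If both neighbours exist, couple them by $\tilde J_{j-1}\tilde J_{j+1}/\tilde J_j$.
3. Merge the blocks ending at $a_j$ and $a_{j+1}$. Then merge the result with the next block, if that block is not empty.

After $L/2$ steps the mergers form a tree $\mathcal T_*$.

Throughout, $\ln(1/\tilde J_j)=|V_{a_{j+1}}-V_{a_j}|$, and on $[a_j,a_{j+1}]$ the walk stays between its end values. Also, $V_{a_1}$ is the minimum on $[1,a_1]$ and $V_{a_m}$ is the maximum on $[a_m,L]$. These facts follow by induction, since the rise or fall that is removed is no larger than its neighbours. We need only the following consequence.

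**(P)** Each node of $\mathcal T_*$ is a block or a union of two blocks. If $I$ is a block and $c\in\partial I$, then $V_c$ is the maximum or the minimum of $V$ on $I\cup\{c\}$.

## III. ENTANGLEMENT AND THE RANDOM WALK

We use the scales

$$\delta=(\ln L)^2,\qquad\Gamma_0=e^{\sqrt{\ln L}},\qquad p=\frac1{\ln\ln L},\qquad\Delta=\frac{\ln L}{\ln\ln L}.$$

The abbreviation "w.h.p." means with probability tending to one as $L\to\infty$. Constants $C$ may depend on the law of $J$.

### A. Crossings

The two-step increments of $V$ are independent, identically distributed and symmetric, with exponential moments. The Komlós–Major–Tusnády theorem [15] therefore provides a Brownian motion $W$ such that, w.h.p.,

$$\max_{1\le n\le L}|V_n-W(n)|\le C\ln L.\tag{4}$$

Write $\operatorname{osc}$ for maximum minus minimum. By Gaussian tail and small-ball bounds, w.h.p. every subinterval of $[-L,2L]$ of length $\ell\ge1$ satisfies

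$$\sqrt\ell/\ln L\le\operatorname{osc}W\le\sqrt\ell\,\ln L.\tag{5}$$

For a continuous path started at zero, let $X(r)$ be its running maximum plus its running minimum at the time when its oscillation reaches $r$. Then $X$ has slope $+1$ while the path sets new maxima and slope $-1$ while it sets new minima. Changing the path by at most $d$ changes $X$ by at most $4d$.

Apply this construction to the two paths $W(c\pm t)-W(c)$, and put

$$\theta_c(r)=\tfrac12[X_+(r)-X_-(r)].$$

The zeros of $\theta_c$ are the continuum counterparts of the singlets that cross $c$ at energy $e^{-r}$. Define

$$n_c(\ell)=\#\{\text{zeros of }\theta_c\text{ in }[\Gamma_0,\sqrt\ell/\delta]\}.$$

A *flip* is a value of $r$ at which $X_+$ or $X_-$ changes slope. A *false flip* is a value at which one path leaves the extreme it is extending and comes within $2\delta$ of the opposite extreme, but returns without passing it. A point is *special* if it is a false flip, or a flip with $|\theta_c|\le5\delta$.

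A zero is *regular* if no special point lies within $3\delta$ of it. Around a regular zero, $\theta_c$ therefore runs linearly between $-3\delta$ and $3\delta$.

**Lemma 1.** (a) In the variable $\ln r$, the zeros of $\theta_c$ form a stationary renewal process. Its waiting time $T$ obeys

$$\mathbb E\,e^{-\mu T}=1/z(\mu),\qquad z(\mu)=\mu^2+3\mu+1,\qquad\mu\ge0.$$

(b) Except with probability $L^{-3}$, there are $O(\sqrt{\ln L})$ special points in $[\Gamma_0/2,L]$ and $O(\sqrt{\ln L})$ irregular zeros in $[\Gamma_0,L/2]$.

Part (a) is the law of Refs. [7,9,10]. Appendix B proves both parts in our variables.

### B. The counting formula

The Jordan–Wigner transformation maps Eq. (1) to free fermions. Their hopping matrix is proportional to the invertible tridiagonal matrix $h$ with $h_{i,i+1}=h_{i+1,i}=J_i$ and zero diagonal. Put $U=\operatorname{sign}h$, and let $\Pi_I$ project onto the sites of $I$.

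The reduced state of $I$ is a product of modes with occupations $\lambda_j$ [16]. The singular values of $\Pi_IU\Pi_I^\perp$ are $s_j=2\sqrt{\lambda_j(1-\lambda_j)}$. Define

$$N(I)=\sum_js_j^{\,p}.$$

This equals $\frac12\|[\Pi_I,U]\|_p^p$, and $\|\cdot\|_p^p$ is subadditive for $p\le1$ [17]. Hence $N$ is subadditive under disjoint unions. Since $\ln[\lambda^\alpha+(1-\lambda)^\alpha]\le s^{2\alpha}$, we also have

$$S_{p/2}(I)\le2N(I).\tag{6}$$

**Proposition 2.** Put $\ell_c=\min(|I|,c,L-c)$ and fix $\alpha\in(0,\infty]$. W.h.p., simultaneously for all intervals $I$,

$$N(I)\le\sum_{c\in\partial I}n_c(\ell_c)+O(\Delta),\qquad S_\alpha(I)=\ln2\sum_{c\in\partial I}n_c(\ell_c)+O(\Delta).\tag{7}$$

The proof is in Appendices A and C. Uniformity in $I$ is essential, because a bond dimension is set by the worst node and not by a typical one.

## IV. RESULTS

For $\beta>0$ let

$$k(\beta)=\min_{\mu>0}\frac{\beta+\mu/2}{\ln(\mu^2+3\mu+1)}.\tag{8}$$

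**Theorem.** The following statements hold w.h.p.

1. The self-assembled tree has $\chi_{\mathcal T_*}\le L^{C/\ln\ln L}$.
2. Any given fixed tree has $\chi_{\mathcal T}\ge L^{\kappa-o(1)}$, where $\kappa=k(\frac12)\ln2\approx0.423$. The exponent $\kappa$ is attained by dividing the chain into segments of length $\lceil\sqrt L\rceil$, using a balanced tree on each, and joining the segments as an MPS.
3. The balanced binary tree has $\chi_{\mathcal T}=L^{\ln2/\ln5+o(1)}$.
4. The MPS has $\chi_{\mathcal T}=L^{k(1)\ln2+o(1)}$, where $k(1)\ln2\approx0.577$.

For each fixed $\alpha>0$, the same statements hold with $\max_{I\in\mathcal T}e^{S_\alpha(I)}$ in place of $\chi_{\mathcal T}$.

### A. The self-assembled tree

Let $I$ be a block and $c\in\partial I$. By (P) and Eq. (4), the Brownian path running from $c$ into $I$ stays on one side of its starting value, up to $O(\ln L)$.

If $\sqrt{\ell_c}/\delta<\Gamma_0$, then $n_c(\ell_c)=0$. Otherwise, Eq. (5) shows that this path reaches oscillation $\sqrt{\ell_c}/\delta+3\delta$ inside $I$. Up to that scale it has $X(r)=\pm r+O(\ln L)$, while the other path has $|X(r)|\le r$. Thus $\theta_c$ keeps one sign up to $O(\ln L)$, and none of the zeros counted by $n_c(\ell_c)$ is regular.

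Lemma 1(b) now gives $n_c(\ell_c)=O(\sqrt{\ln L})$, so $N(I)=O(\Delta)$ by Eq. (7). By subadditivity this holds for every node of $\mathcal T_*$. Equations (6) and (2), with $\alpha=p/2$, give $\ln\chi_{\mathcal T_*}=O(\Delta)$. This proves statement 1.

### B. Upper bounds for fixed trees

Take $\alpha$ arbitrarily small in Eq. (2). By Eq. (7), it remains to show that the largest value of $\sum_{c\in\partial I}n_c(\ell_c)$ is asymptotic to $\ln L$ times $k(\frac12)$, $1/\ln5$ and $k(1)$ for the three named trees, and to prove the lower bound for a general fixed tree.

Lemma 1(a) and Markov's inequality give

$$\mathbb P[n_c(\ell)\ge m]\le\ell^{\mu/2}z(\mu)^{1-m}.$$

When Eq. (5) holds, $n_c(\ell)$ is determined by the increments within distance $\ell/3$ of $c$. The two ends of a node of size $\ell$ thus use independent increments. The probability that Eq. (5) holds and their total reaches $m$ is at most $(m+1)\ell^\mu z^{2-m}$.

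We sum these bounds over the nodes, omitting factors $L^{o(1)}$.

*MPS.* The sum is $L^{1+\mu/2}z^{-m}$. For the optimal $\mu$, it vanishes once $m/\ln L$ exceeds $k(1)$ by a constant.

*Balanced tree.* There are $O(L/\ell)$ nodes with size in $[\ell,2\ell)$. Taking $\mu=1$, so that $z=5$, gives $L\,5^{-m}$. The threshold is $1/\ln5$.

*MPS of balanced trees.* The $O(\sqrt L)$ nodes of the form $[1,c]$ that join the segments contribute $L^{(1+\mu)/2}z^{-m}$. The nodes inside the segments contribute $L\ell^{\mu-1}z^{-m}$ with $\ell\le\lceil\sqrt L\rceil$, which is no larger when $\mu\ge1$. The minimizer in $k(\frac12)$ is $\mu\approx1.37$, so the threshold is $k(\frac12)$.

### C. Lower bounds for fixed trees

Nearby cuts are strongly correlated. We handle this with a multiscale second-moment argument of the kind used for branching random walks. Fix $\beta\le1$ and $k<k(\beta)$, and put $\Lambda=L^\zeta$ with $\zeta>0$ small.

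For $j\ge0$ consider the two rescaled paths

$$\Lambda^{-j/2}\big[W(c\pm\Lambda^j(1+t))-W(c\pm\Lambda^j)\big],\qquad0\le t\le\Lambda-1.$$

Let $G_j(c)$ be the event that both reach oscillation $\sqrt\Lambda/\delta$, and that their function $\theta$ has at least $k\ln\Lambda$ regular zeros in $[2\Gamma_0,\sqrt\Lambda/2\delta]$. For a given $c$ these events are independent, with a common probability $q$.

The condition $k<k(\beta)$ is equivalent to $\sup_{\mu\ge0}[k\ln z(\mu)-\mu/2]<\beta$. The interval of scales has logarithmic length $\frac12\ln\Lambda-o(\ln L)$. By stationarity, its first unit of logarithmic length contains a zero with probability bounded below. Cramér's theorem for the subsequent waiting times, together with Lemma 1(b), then gives

$$q\ge\Lambda^{-\beta}$$

for large $L$. The oscillation requirement fails only with probability $e^{-\delta^2/C}$.

For $D=\Lambda^J$, call $c$ *$D$-good* if $G_0(c),\dots,G_{J-1}(c)$ all occur. By Eq. (5), restoring the omitted central part of the paths changes the rescaled $\theta$ by $O(\ln L)\ll\delta$. Each regular zero therefore produces a distinct zero of $\theta_c$. A $D$-good cut thus has

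$$n_c(D)\ge k\ln D.\tag{9}$$

Cuts at distance $d\ge2D$ are good independently. For $d<2D$,

$$\frac{\mathbb P[c\text{ and }c'\text{ are }D\text{-good}]}{q^{2J}}\le\Lambda^3\left(\frac{2D}{\max(d,1)}\right)^\beta.\tag{10}$$

To see this, keep only those $G_j(c')$ with $\Lambda^{j+1}\le d/2$. Drop the at most two $G_j(c)$ that involve distances between $d/2$ and $3d/2$ from $c$. The remaining events are independent, and at most $3+\log_\Lambda[2D/\max(d,1)]$ have been dropped.

*MPS.* Take $\beta=1$, and let $D$ be the largest power of $\Lambda$ not exceeding $L/\Lambda^4$. By Eq. (10), the number of $D$-good cuts in the middle third of the chain has relative variance $O(\Lambda^3D\ln L/L)\to0$. So such a cut exists w.h.p. Apply Eq. (9), and let $\zeta\to0$ and $k\to k(1)$. This completes statement 4.

*Balanced tree.* Take $\beta=(\ln5-1)/2$. Then $k(\beta)=\frac12$, with minimizer $\mu=1$. Put $\ell=L^{1/\ln5}$, and let $D$ be the largest power of $\Lambda$ not exceeding $\ell/\Lambda$.

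The middle third contains of order $L/\ell=\ell^{2\beta}$ well-separated nodes with size of order $\ell$. Each has two $D$-good ends, independently, with probability at least $D^{-2\beta}\ge(\Lambda/\ell)^{2\beta}$. W.h.p. one of them does. Its count is at least $2k\ln D$, which approaches $\ln L/\ln5$ as $\zeta\to0$ and $k\to\frac12$. This completes statement 3.

*An arbitrary fixed tree.* Take $\beta=\frac12$. Consider any interval of $2\lceil\sqrt L\rceil$ sites and the smallest node containing it. This node splits at a cut inside the interval, and one of its children has at least $\sqrt L$ sites.

The middle third therefore contains of order $\sqrt L$ cuts, at mutual distance at least $\sqrt L$, each bounding a node of size at least $\sqrt L$. Sort these nodes by dyadic size and by the side on which the cut lies. After a reflection if necessary, we obtain a family of at least $\sqrt L/(C\ln L)$ nodes $(x,y]$. Their sizes lie in one interval $[\ell,2\ell)$ with $\ell\ge\sqrt L$. Their right ends $y$ lie in the middle third and are $\sqrt L$-separated.

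Let $D_1$ be the largest power of $\Lambda$ not exceeding $\ell/\Lambda^8$. There are two cases.

- If $\ell\le L/\Lambda^8$, let $D_2$ be the largest power of $\Lambda$ not exceeding $L/(\ell\Lambda^8)$, and put $\ell'=5\ell$.
- Otherwise put $D_2=1$ and $\ell'=2D_1$.

In both cases $D_1D_2\ge L/\Lambda^{18}$. Call a node *successful* if $y$ is $D_1$-good and $x$ is $D_2$-good. The second condition is empty when $D_2=1$.

Two nodes succeed independently if $|y-y'|>\ell'$. For a closer pair, drop the condition on the larger of $x$ and $x'$. This raises the bound on their correlation ratio by at most a factor $D_2^{1/2}$. The remaining left end is at distance at least $\ell$ from both $y$ and $y'$, so its condition is independent of theirs.

Now sum Eq. (10) over the $\sqrt L$-separated points $y'$. The number of successful nodes has relative variance at most

$$\frac{C\ln L}{\sqrt L}\,\Lambda^3D_2^{1/2}\left(D_1^{1/2}+\frac{\ell'}{\sqrt L}\right)=O\!\left(\frac{\ln L}{\Lambda}\right)\to0.$$

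Hence a successful node exists w.h.p. It has $\ell_y\ge D_1$, and $\ell_x\ge D_2$ whenever $D_2>1$. By Eq. (9) its count is at least

$$k\ln(D_1D_2)\ge k(1-18\zeta)\ln L.$$

Letting $\zeta\to0$ and $k\to k(\frac12)$ completes statement 2. ∎

### D. The transverse-field Ising chain

Reference [3] left open how to assemble a tree in the presence of on-site disorder. Take an Ising chain of $L/2$ spins whose fields and bonds are, alternately, $J_1,J_2,\dots,J_{L-1}$.

Up to diagonal phases, its Majorana covariance matrix is $U$. The restriction of $U$ to a block has eigenvalues in opposite pairs. Each pair gives one Ising mode but two XX modes. Every Rényi entropy of the spins $(a,b]$ is therefore half that of the XX interval $(2a,2b]$, as in Ref. [18].

Round all endpoints in $\mathcal T_*$ down to even numbers, and delete empty and repeated nodes. This gives a tree on the Ising spins and changes each $N(I)$ by at most $2$. The arguments for fixed trees are unchanged on restricting to even cuts. The theorem thus holds for this critical chain with all three exponents halved.

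## V. CONCLUSION

For the random XX and critical Ising chains, letting the couplings choose the tree reduces the bond dimension from a power of $L$ to less than any power. No fixed tree achieves this. The best fixed geometry combines an MPS at large scales with balanced trees at small scales, and it slightly outperforms the balanced tree.

These statements are asymptotic. They concern the existence of accurate tensors and do not show that the algorithm of Refs. [3,4] finds them. We do not know whether the rate $1/\ln\ln L$ is optimal. Universality suggests the same exponents for the Heisenberg chain, but a proof would require an interacting version of Proposition 2.

## APPENDIX A: RESOLVENT ESTIMATES

Call a quantity *negligible* if it is $O(e^{-\delta/C})$. This property survives square roots and multiplication by powers of $L$. An $L\times L$ matrix of negligible norm has $\|\cdot\|_p^p=o(1)$.

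Put $\eta=e^{-\Gamma}$ and $G=(h-i\eta)^{-1}$. For a measurable set $E$ of scales, define

$$U[E]=\frac2\pi\int_E\eta\operatorname{Re}G\,d\Gamma=Uf_E,\qquad f_E=\frac2\pi\int_E\frac{\eta|h|}{h^2+\eta^2}\,d\Gamma.$$

The operators $f_E$ are nonnegative and additive in $E$, with $f_{\mathbb R}=1$.

Let $N_p(I,E)=\|\Pi_IU[E]\Pi_I^\perp\|_p^p$. When $I=[1,c]$, we write $c$ in place of $I$. The quantity $N_p$ is subadditive in $E$, and $N_p(I,E)\le\sum_{c\in\partial I}N_p(c,E)$.

Let $h_\pm$ be the two half-chains at $c$, and let $e_\pm$ be their sites next to the cut. Put

$$g_\pm=(h_\pm-i\eta)^{-1}e_\pm,\qquad a_\pm=\eta\|g_\pm\|^2,\qquad\hat g_\pm=g_\pm/\|g_\pm\|.$$

Each half-chain has a symmetric spectral measure, so $e_\pm^Tg_\pm=ia_\pm$. The Schur complement formula gives

$$\Pi_c\,\eta G\,\Pi_c^\perp=-\frac{\sqrt w}{1+w}\,\hat g_-\hat g_+^T,\qquad w=J_c^2a_+a_-.\tag{A1}$$

**Lemma A1.** For any exponent $p\in(0,1]$, we have $N_p(c,E)\le C/p^2$ if $E$ lies in a unit interval or if $E=(-\infty,-2]$.

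*Proof.* Expand the resolvent about the largest $\eta$ in the unit interval. This writes $U[E]$ as $\operatorname{Re}\sum_{j\ge0}b_j(\eta G)^{j+1}$ with $|b_j|\le(1-1/e)^j$. By Eq. (A1), the off-diagonal block of $(\eta G)^{j+1}$ has rank at most $j+1$. Its norm is at most $1$. Thus

$$N_p\le2\sum_j(j+1)(1-1/e)^{jp}\le C/p^2.$$

For the half-line, expand $U[E]=\frac2\pi\arctan(h/e^2)$ in the same way, using $\|h\|\le2$. ∎

**Lemma A2.** Suppose $(h\psi)_j=i\eta\psi_j$ at the interior sites of an interval $I$ on which $\operatorname{osc}V=R$. Then $\psi|_I$ lies within $\eta|I|e^R\|\psi|_I\|$ of a space that is spanned by two real vectors and does not depend on $\eta$. Consequently,

$$N_p(I,E)\le2+o(1)\qquad\text{for }E\subset[R+\delta,\infty).$$

*Proof.* Put $m_j=e^{2(-1)^jV_j}$, so that $J_j\sqrt{m_jm_{j+1}}=1$. The substitution $\psi_j=i(-i)^{j-1}\sqrt{m_j}\,u_j$ gives

$$u_{j-1}-u_{j+1}=\eta m_ju_j.\tag{A2}$$

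For sites $j,j'\in I$ of opposite parity, $\sqrt{m_jm_{j'}}\le e^R$. Replacing $u$ by a constant on each sublattice therefore changes each $\psi_j$ by at most $\eta e^R\sum_{j'\in I}|\psi_{j'}|$. This proves the first claim.

For the second, apply the first to $\eta G\psi'$ with $\psi'$ supported outside $I$, and integrate over $E$. The block $\Pi_IU[E]\Pi_I^\perp$ is then a contraction of rank at most two, up to a negligible error. ∎

Now label one half-chain $1,2,\dots$ outward from the cut. Define its walk $v$ as in Eq. (3), and its weights $m_j$ as above. Up to a shift, $v=V$ if the first site is odd in the full chain, and $v=-V$ otherwise. Let $R_n$ be the oscillation of $v$ on $[1,n]$.

Parts (a) and (b) below are discrete forms of classical estimates for Krein strings [19].

**Lemma A3.** Assume Eqs. (4) and (5).

(a) The part of $\hat g$ beyond site $n\ge2$ has norm at most $e^{\Gamma-R_n}$.

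(b) If $\Gamma>0$ is below the total oscillation of $v$, then $\ln a=X(\Gamma)+O(\ln L)$. Here $X$ is formed from the linear interpolation of $v$.

(c) Suppose $2\le n<n'$, $R_n\le\Gamma-\delta$ and $R_{n'}\ge\Gamma+\delta$. Suppose also that on $(n,n']$ the walk stays at least $\delta$ above its minimum on $[1,n]$. Then, up to negligible errors, $\hat g=i\phi$, and $a$ is proportional to $1/\eta$ in relative terms. Here $\phi$ is a real unit vector on the odd sites of $[1,n]$, independent of $\Gamma$.

If the walk instead stays at least $\delta$ below its maximum, the same holds with $\hat g=\phi$ on the even sites and $a$ proportional to $\eta$.

*Proof.* The vector $g$ obeys Eq. (A2), with $u_0=1$, $u_1=a$, and $u=0$ just beyond the last site. Backward recursion shows that $u$ is positive and decreasing on each sublattice. Multiplying Eq. (A2) by $u_j$ and summing gives

$$\eta\sum_{j>n}|g_j|^2=u_nu_{n+1}.$$

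Let $M_n^o$ and $M_n^e$ be the sums of $m_j$ over odd and even $j\le n$. Put

$$\omega_n^o=\eta aM_n^o,\qquad\omega_n^e=\eta M_n^e/a.$$

Of $u_n$ and $u_{n+1}$, denote the one with odd index by $a\xi^o$ and the one with even index by $\xi^e$. Summing Eq. (A2) over each sublattice and using monotonicity gives

$$\xi^e+\omega_n^o\xi^o\le1\le\xi^e+\omega_n^o,\qquad\xi^o+\omega_n^e\xi^e\le1\le\xi^o+\omega_n^e.$$

It follows that

$$\xi^o\xi^e\le\frac1{\omega_n^o\omega_n^e},\qquad\max(\omega_n^o,\omega_n^e)\le1+\omega_n^o\omega_n^e.\tag{A3}$$

Minima of $v$ occur at odd sites and maxima at even sites. For $n\ge2$, therefore,

$$e^{2(R_n-\Gamma)}\le\omega_n^o\omega_n^e=\eta^2M_n^oM_n^e\le L^2e^{2(R_n-\Gamma)}.$$

The squared norm of the tail of $\hat g$ is $\xi^o\xi^e$, which proves (a).

For (b), take the first $n$ with $R_n\ge\Gamma$. Steps of $v$ are $O(\ln L)$, so $1\le\omega_n^o\omega_n^e\le L^C$. Equation (A3) then gives $\omega_n^e=L^{O(1)}$. Taking logarithms proves (b).

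For (c), Eq. (A3) at $n$ shows that $\omega_n^o$ exceeds $1$ at most negligibly. At $n'$ it gives

$$\frac1{\omega_n^o}\le\frac1{\eta^2M_n^oM_{n'}^e}+\frac{M_{n'}^o}{M_n^o}\le1+(L+1)e^{-2\delta}.$$

Thus $\omega_n^o-1$ and $\omega_n^e$ are negligible, and $\xi^o\ge1-\omega_n^e$. Let $\phi_j=(-i)^{j-1}\sqrt{m_j/M_n^o}$ on odd $j\le n$. The overlap of $\hat g$ with $i\phi$ is at least $\sqrt{\omega_n^o}\,\xi^o$, which is negligibly close to $1$. The other case follows by exchanging the labels $o$ and $e$. ∎

## APPENDIX B: PROOF OF LEMMA 1

Brownian excursions below the running maximum form a Poisson process indexed by that maximum. Those deeper than $b$ have intensity $1/b$. The same holds for excursions above the running minimum.

On each side of the cut, flips therefore form a Poisson process of intensity $dr/r$. False flips form one of intensity $[(r-2\delta)^{-1}-r^{-1}]\,dr$. The two sides are independent.

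**(a)** Use the time $\ln r$. The slope $\sigma$ of $\theta$ jumps from $\pm1$ to $0$ at rate $2$, and from $0$ to each of $\pm1$ at rate $1$. The variable $x=1-\theta/r$ moves with velocity $1-\sigma-x$. At a zero, $x=1$ and $\sigma=\pm1$. Symmetry gives the renewal property, and Brownian scaling gives stationarity.

For $0<x<1$, let $F_\sigma(x)$ be the Laplace transform at $\mu$ of the time needed to reach $x=1$. These bounded functions solve $(\mathcal L-\mu)F=0$, where $\mathcal L$ is the generator. Their boundary values are $F_-(1)=1$ and $F_+(1)=\mathbb Ee^{-\mu T}$.

The adjoint equations are

$$\begin{aligned}(x\rho_+)'+\rho_0&=(\mu+2)\rho_+,\\-[(1-x)\rho_0]'+2\rho_++2\rho_-&=(\mu+2)\rho_0,\\-[(2-x)\rho_-]'+\rho_0&=(\mu+2)\rho_-.\end{aligned}$$

Substitution verifies the solution

$$\begin{aligned}\rho_-&=x^{\mu+3},\qquad\rho_0=2x^{\mu+2}(\mu+3-x),\\\rho_+&=x^{\mu+1}\big[(\mu+2)(\mu+3)-2(\mu+3)x+x^2\big].\end{aligned}$$

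Integrate $\sum_\sigma\rho_\sigma[(\mathcal L-\mu)F]_\sigma=0$ by parts over $(0,1)$. Only the boundary terms at $x=1$ remain, and they give $\rho_+(1)F_+(1)=\rho_-(1)$. Since $\rho_+(1)=z(\mu)$ and $\rho_-(1)=1$, part (a) follows.

**(b)** The number of false flips above $\Gamma_0/2$ is Poisson with mean $O(\delta/\Gamma_0)$. The number of flips in $[\Gamma_0/2,L]$ is Poisson with mean $O(\ln L)$. It exceeds $\delta$ with probability smaller than any power of $1/L$.

The function $\theta$ alternates between plateaus and stretches of unit slope. Such a stretch spends a range of $r$ of at most $10\delta$ in $|\theta|\le5\delta$, and it ends at rate at most $4/\Gamma_0$. Given the past, it therefore ends at a special flip with probability at most $40\delta/\Gamma_0$. The probability that $m$ of the first $\delta$ stretches do so is at most $(40\delta^2/\Gamma_0)^m$.

For $m=\lceil4\sqrt{\ln L}\rceil$, this probability and the corresponding one for false flips are at most $L^{-4+o(1)}$. Special flips come in pairs at the ends of plateaus, apart from at most two at the ends of the range. This bounds the number of special points.

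Finally, consecutive zeros are separated by a flip. If a zero has a flip within $3\delta$, its nearest flip is special, and each flip is nearest to at most two zeros. The other zeros are at least $6\delta$ apart, so each false flip makes at most two of them irregular. ∎

## APPENDIX C: PROOF OF PROPOSITION 2

### 1. A small set of scales carries little entanglement

**Lemma C1.** Fix a constant $C_0$. W.h.p., $N_p(c,E)=O(\Delta)$ for every cut $c$ and every $E\subset[\sqrt{\ln L},L]$ covered by at most $C_0\sqrt{\ln L}$ dyadic intervals.

*Proof.* Put $\gamma=(\ln L)^{-1/4}$. Divide the scales into windows $[r,(1+\gamma)r]$ with $r=(1+\gamma)^i\sqrt{\ln L}$. Note that $\gamma r\ge\sqrt r$. The given dyadic intervals meet $m'=O((\ln L)^{3/4})$ windows. For the stopping times below, continue the couplings independently beyond $L$.

For one window, let $t_0=c+1$. Let $t_{j+1}$ be the first site at which the oscillation of $V$ since $t_j$ exceeds $(1-\gamma)r$. Let $t_*$ be the first site at which the oscillation since $t_0$ exceeds $(1+2\gamma)r$. Write $K$ for the number of $t_j\le t_*$.

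By the central limit theorem, each run of $\lceil r^2\rceil$ steps moves $V$ by more than $2r$ with probability bounded below. Hence $t_*-c\le r^5$ except with probability $e^{-r^3/C}$. W.h.p. this holds for all cuts and windows.

Apply Lemma A2 on each piece $[t_j,t_{j+1})\cap[t_0,t_*]$ within the chain. If the chain extends beyond $t_*$, apply Lemma A3(a) to the tail. Throughout the window, $\hat g_+$ then lies within $2r^5e^{-\sqrt r}$ of a fixed space spanned by $2K$ real vectors. Let $Q$ project onto this space.

Let $Y$ be the off-diagonal block contributed by the part of $E$ in the window. Equation (A1) gives $\|Y(1-Q)\|\le2r^6e^{-\sqrt r}$. Lemma A1 gives $\|Y\|_{p/2}^{p/2}\le Cr/p^2$. Since $p\ge1/(2\ln r)$,

$$\|Y\|_p^p\le2K+\big(2r^6e^{-\sqrt r}\big)^{p/2}\,Cr/p^2\le2K+1.\tag{C1}$$

It remains to bound the sum of $K$ over the windows. For $j\ge1$ with $t_j<t_*$, call trial $j$ a success if $t_{j+1}<t_*$. Then $K$ is at most three plus the number of successes.

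At $t_j$ the walk is at an extreme of $[t_{j-1},t_j]$, say the maximum. Success requires it to fall by $(1-4\gamma)r$ before it rises by $3\gamma r$.

Up to a bounded correction, $V$ is a martingale. Its exit time from this strip has mean $O(r^2)$. By Wald's identity for fourth powers, the largest step before exit has mean $O(\sqrt r)$. Optional stopping therefore bounds the conditional probability of success by $C(\gamma+r^{-1/2})\le C'\gamma$.

The trials for a window occur between its times $t_1$ and $t_*$. For windows whose indices agree modulo $4$, these periods do not overlap. Each window has at most one failure. Within one residue class, the probability of $m$ or more successes is thus at most $2^{m+m'}(C'\gamma)^m$. For $m=\lceil16\Delta\rceil$, this is $L^{-4+o(1)}$.

There are fewer than $L$ cuts and $L^{o(1)}$ choices of dyadic intervals. A union bound and Eq. (C1) finish the proof. ∎

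### 2. Upper bound

Assume Eqs. (4) and (5), Lemma C1, and the conclusion of Lemma 1(b) at every cut. Fix $I$ and $c\in\partial I$. Put $\rho=\sqrt{\ell_c}/\delta$, and let $\nu_c$ count the regular zeros in $[\Gamma_0,\rho]$. Then

$$n_c(\ell_c)=\nu_c+O(\sqrt{\ln L}).$$

Scales above $2\delta\sqrt{|I|}$ contribute $O(1)$ to $N(I)$ by Lemma A2. We treat the lower scales separately at each cut.

- Scales between $2\delta\sqrt{\ell_c}$ and $2\delta\sqrt{|I|}$ contribute $O(1)$. Apply Lemma A2 to the half-chain of length $\ell_c$.
- Scales below $\sqrt{\ln L}$ contribute $O(\sqrt{\ln L}/p^2)=o(\Delta)$ by Lemma A1.
- Next remove the scales in $[\sqrt{\ln L},2\Gamma_0]$, those in $[\rho/2,2\delta\sqrt{\ell_c}]$, and those within $4\delta$ of a special point. They meet $O(\sqrt{\ln L})$ dyadic intervals, so they contribute $O(\Delta)$ by Lemma C1.

Let $E\subset[2\Gamma_0,\rho/2]$ be what remains. If $\rho\ge\Gamma_0$, Eq. (5) shows that both paths reach oscillation $\rho+3\delta$ within distance $\ell_c/3$ of the cut. The two half-chain walks have opposite signs relative to $V$. Lemma A3(b) and Eq. (4) therefore give, for $0<\Gamma\le\rho+\delta$,

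$$\ln w=\pm2\theta_c(\Gamma)+O(\ln L).\tag{C2}$$

Where $|\theta_c|>\delta$, the integrand (A1) is negligible.

Suppose instead that $\Gamma\in E$ and $|\theta_c(\Gamma)|\le\delta$. Then there is no flip or false flip within $4\delta$ of $\Gamma$, and Lemma A3(c) applies on both sides. Each $\hat g_\pm$ lies, up to a negligible error, on the odd sites of the full chain if $X_\pm$ is increasing. It lies on the even sites if $X_\pm$ is decreasing. There are two cases.

If $\theta_c$ is flat, the two vectors lie on the same sublattice. The sites next to the cut have opposite parity, so one vector is real and the other imaginary. The real part of Eq. (A1) is then negligible.

Otherwise $\Gamma$ is within $\delta$ of a regular zero $r_*$. Apply Lemma A3(c) with the sites at which the paths reach oscillations $r_*\pm3\delta$. On the whole window $B=[r_*-\delta,r_*+\delta]$,

$$\operatorname{Re}(\hat g_-\hat g_+^T)=\pm\phi_-\phi_+^T$$

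up to a negligible error. The real unit vectors $\phi_\pm$ do not depend on $\Gamma$.

Thus $\Pi_cU[E]\Pi_c^\perp$ is a contraction that differs negligibly from a matrix of rank at most $\nu_c$. Altogether,

$$N(I)\le\sum_{c\in\partial I}\nu_c+O(\Delta).\tag{C3}$$

Fix $\alpha<1$, and let $H_\alpha(s)$ be the Rényi entropy of one mode with singular value $s$. The ratio $\ln[H_\alpha(s)/\ln2]/\ln s$ is continuous and positive on $(0,1)$. Its limits at the endpoints are $2\alpha$ and $\alpha/\ln2$. It therefore exceeds $p$ everywhere when $L$ is large, so $S_\alpha(I)\le N(I)\ln2$. Monotonicity extends this bound to $\alpha\ge1$.

### 3. Lower bound

Consider the window $B$ of any regular zero $r_*\in[\Gamma_0,\rho]$. By Lemma A3(c), $w$ equals $e^{\pm2(\Gamma-\Gamma_*)}$ on $B$, up to a negligible relative error. By Eq. (C2), $\Gamma_*=r_*+O(\ln L)$. Since

$$\frac2\pi\int_{-\infty}^\infty\frac{d\Gamma}{2\cosh\Gamma}=1,$$

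we obtain $\Pi_cU[B]\Pi_c^\perp=\pm\phi_-\phi_+^T$ up to a negligible error.

One of the two vectors, call it $\phi$, is supported inside $I$. The other, $\phi'$, is supported outside $I$. Because $U[B]=Uf_B$ and $0\le f_B\le1$, the quantities

$$1-\langle\phi,f_B\phi\rangle,\qquad\|(1-f_B)\phi\|,\qquad\|U\phi\mp\phi'\|$$

are all negligible.

Distinct regular zeros at one cut have disjoint windows $B$ and $\tilde B$, so $f_B+f_{\tilde B}\le1$. The corresponding vector $\tilde\phi$ therefore has negligible $\|f_B\tilde\phi\|$, and $\langle\tilde\phi,\phi\rangle$ is negligible. Vectors belonging to different ends of $I$ have disjoint supports.

We have found $\sum_c\nu_c$ almost orthonormal vectors in $I$ that $U$ maps outside $I$, up to negligible errors. At least that many singular values $s_j$ are negligibly close to $1$. Hence

$$S_\alpha(I)\ge S_\infty(I)\ge\ln2\sum_{c\in\partial I}\nu_c-o(1).$$

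Together with the upper bound, this proves Eq. (7). ∎
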